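\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\area}{area}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Single-minus amplitudes and triangulations under tension]
{Single-minus gluon amplitudes, triangulations under tension and rational Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In split signature, the tree amplitude of $n$ gluons, exactly one of which has negative helicity, is governed by an integer-valued function of $n$ plane vectors. Guevara, Lupsasca, Skinner, Strominger and Weil obtained this function from a signed recursion, and Guevara has expressed it through HOMFLY-PT polynomials. I prove that in every chamber it is, up to an explicit sign, the number of triangulations of an $n$-gon which, built as frameworks of bars inscribed in a circle, hold the $n$ vectors with every bar in tension. I also determine the largest value of the amplitude, which for odd $n$ is a Catalan number, and deduce a permutation invariant formula for gravitons.
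\end{abstract}

\maketitle

\section{Introduction}
Tree amplitudes with a single gluon of negative helicity vanish for generic momenta. Guevara, Lupsasca, Skinner, Strominger and Weil \cite{GLSSW1} showed that, in split signature, they are nevertheless nonzero distributions. Their content is a piecewise constant, integer-valued function $A(\lambda_1,\ldots,\lambda_n)$ of $n$ vectors of $\R^2$ with sum zero. Writing $[\lambda,\lambda']$ for the determinant and $\sg_{ij}$ for the sign of $[\lambda_i,\lambda_j]$, one has
$$
\begin{array}{rcl}
A(\lambda_1,\lambda_2,\lambda_3)&=&\sg_{12},\\[4pt]
A(\lambda_1,\lambda_2,\lambda_3,\lambda_4)&=&\frac12(\sg_{12}\sg_{34}+\sg_{23}\sg_{41}).
\end{array}
$$
The corresponding expressions for $n=5$ and $n=6$ have $8$ and $32$ terms. These authors give a recursion for all $n$ and solve it in the decay region, where $n-1$ of the vectors lie in a half-plane and $A$ takes only the values $0,\pm1$. They raise the question of a simple expression outside this region. Guevara \cite{G} asked which objects the integer $A$ counts, and found a formula valid in all chambers. It is a signed sum, over the ways of resolving self-intersections of the polygon with sides $\lambda_j$, of products of coefficients of HOMFLY-PT polynomials. He also found that star polygons produce Catalan numbers. The weights in his sum are knot invariants, which have in turn to be computed.

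Here I show that $|A|$ is the cardinality of an elementary set. Put a joint at each point $z_j=\lambda_j/|\lambda_j|$ of the unit circle, and pull on it with the force $\lambda_j$. A triangulation of the abstract polygon $1,2,\ldots,n$ gives a framework of $2n-3$ bars between these joints, in which the forces determine the tension of every bar. Then
$$
A(\lambda_1,\ldots,\lambda_n)=(-1)^{k-1}\,\#\{\text{triangulations with all bars in tension}\},
$$
where $k$ is the number of turns made by visiting $z_1,\ldots,z_n,z_1$ counterclockwise. The formula has no cancellation and singles out no particle.

It also allows one to find how large the amplitude can be, which to my knowledge was not known. For given $n$ and $k$, the maximum of $|A|$ is the number of lattice paths staying strictly above the diagonal of a $k\times(n-k)$ rectangle. In particular $|A|\le\frac1n\binom nk$, and this is sharp when $k$ and $n$ are coprime. The largest values of $|A|$ for $n=3,4,\ldots,10$ are
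$$1,\ 1,\ 2,\ 2,\ 5,\ 7,\ 14,\ 19.$$
Finally, the simplification of the general single-minus graviton amplitude is left open in \cite{GLSSW2}. I obtain for it a signed sum over the same frameworks, which is visibly invariant under all permutations.

Section 2 recalls where the function $A$ comes from and defines it. In section 3 it is rewritten as a signed sum over trees drawn in the plane, and section 4 introduces the notions from statics which are needed. The formula is stated and proved in section 5. The maximum is computed in section 6, where the positroid Catalan numbers of Galashin and Lam \cite{GL} appear, and section 7 deals with gravitons. The proofs for gluons use only Definition \ref{defA}.

\section{The amplitudes}\label{model}
I refer to \cite{GLSSW1} for the physical background. In signature $(2,2)$ a null momentum is the product of two real spinors, which we write $(1,\zeta_j)$ and $\lambda_j$ (the second one is usually denoted by $\tilde\lambda_j$). For a set or a word $S$ of labels put $\lambda_S=\sum_{j\in S}\lambda_j$; the same convention will apply to other quantities. The squared momentum of $S$ is $P_S^2=\sum_{i<j}(\zeta_i-\zeta_j)[\lambda_i,\lambda_j]$, the sum being over pairs in $S$. The Berends--Giele currents \cite{BG} of gluons of positive helicity are indexed by words $w$. They are equal to $1$ on words of one letter and satisfy
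\begin{equation}\label{BG}
J_w=\frac1{P_w^2+i\epsilon}\sum_{w=w'w''}[\lambda_{w'},\lambda_{w''}]\,J_{w'}J_{w''}.
\end{equation}
The amplitude is obtained from $J_{12\ldots n-1}$ by removing the last propagator and putting the $n$-th momentum on shell. The result is $A(\lambda_1,\ldots,\lambda_n)$ times a universal factor, supported where the $\zeta_j$ are all equal and $\sum\lambda_j=0$.

The function $A$ is given by equations (18)--(22) of \cite{GLSSW1}, which I restate with the particle $n$ singled out. Let $n\geq3$ and $p_j=\lambda_1+\cdots+\lambda_j$, with $p_0=p_n=0$. Assume that no three of $p_0,\ldots,p_{n-1}$ are collinear, and put $\chi(a,b,c)=\sg[p_b-p_a,p_c-p_b]$. For a chain of integers $I=(i=i_0<i_1<\cdots<i_r=j)$ from $i$ to $j$, where $0\le i<j\le n-1$, let
$$
V^\pm(I)=\prod_{s=1}^{r-1}\frac{\chi(i_{s-1},i_s,i_{s+1})\pm\chi(i,i_s,j)}2 .
$$

\begin{definition}\label{defA}
Write $c(I)=c_{i_0i_1}\cdots c_{i_{r-1}i_r}$, where the integers $c_{ij}$ are determined recursively by $c_{i,i+1}=1$ and
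\begin{equation}\label{rec}
\sum_{I\text{ from $i$ to $j$}}V^-(I)\,c(I)=0\qquad(j\geq i+2).
\end{equation}
The {\sl single-minus amplitude} is
\begin{equation}\label{amp}
A(\lambda_1,\ldots,\lambda_n)=\sum_{I\text{ from $0$ to $n-1$}}V^+(I)\,c(I).
\end{equation}
\end{definition}

In \cite{GLSSW1} the quantities $V^-,V^+,c$ are called $V,\bar V,\bar A$. Note that $A$ is locally constant.

\section{A signed sum over trees}\label{trees}
By a {\sl tree} I mean a tree with leaves $1,\ldots,n$, whose other vertices, called {\sl nodes}, have degree three, and in which every edge separates the leaves into two cyclic intervals. An edge joining two nodes is {\sl internal}. A node separates the leaves into three intervals $S_1,S_2,S_3$, listed in cyclic order. Its sign is $\sg[\lambda_{S_1},\lambda_{S_2}]$, which does not depend on the interval listed first. The sign $\sg(\tau)$ of a tree is the product of the signs of its nodes.

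Choose real numbers $m_1,\ldots,m_n$ with sum zero, and attach to each proper cyclic interval $S$ the line
$$L_S=\{x\in\R^2:[x,\lambda_S]=m_S\}.$$
Complementary intervals have the same line. The three lines of a node meet in one point, and we place the node there. If an internal edge goes from $x$ to $x'$, and $S$ is the set of leaves on the side of $x'$, then
\begin{equation}\label{length}
x'-x=\ell\,\lambda_S
\end{equation}
for a real number $\ell$, the {\sl length} of the edge. It does not depend on the direction chosen on the edge.

Trees with positive lengths are rational tropical curves, as in \cite{GPS}. They appear as string webs in the work \cite{GLMS} on gravitons. The next statement is the position space form of the derivation in \cite[Appendix B]{GLSSW1}.

\begin{proposition}\label{treesum}
If no internal edge of any tree has length zero, then $A(\lambda_1,\ldots,\lambda_n)$ is the sum of the signs of the trees whose internal edges all have positive length.
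\end{proposition}

\begin{proof}
Introduce the affine functions
\begin{equation}\label{h}
h_j(x)=[x,p_j]-(m_1+\cdots+m_j).
\end{equation}
For $0\le i<j\le n-1$, the line $L_{ij}$ of the interval $\{i+1,\ldots,j\}$ has equation $h_i=h_j$. If $i<a<j$, the node having $\{i+1,\ldots,a\}$ and $\{a+1,\ldots,j\}$ among its intervals has sign $\chi(i,a,j)$, and lies at the point $x_{iaj}$ where $h_i=h_a=h_j$. The hypothesis says that no four of $h_0,\ldots,h_{n-1}$ agree at a point.

We compare two functions of a point $x\in L_{ij}$ different from the $x_{iaj}$. Consider the planar binary trees with leaves $i+1,\ldots,j$, placed by the above rule. Let $\Phi_{ij}(x)$ be the sum of the signs of those whose internal edges have positive length and whose root node is $x+\ell(p_j-p_i)$ with $\ell>0$. We put $\Phi_{i,i+1}=1$. Let
$$
\Psi_{ij}(x)=\sum_{I\text{ from $i$ to $j$}}c(I)\prod_{s=1}^{r-1}
\frac{\chi(i_{s-1},i_s,i_{s+1})+\sg(h_{i_s}(x)-h_i(x))}2 .
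$$
We prove $\Phi_{ij}=\Psi_{ij}$ by induction on $j-i$, the case $j=i+1$ being clear. Parametrize $L_{ij}$ by $x=x_0-t(p_j-p_i)$. Then $h_a(x)-h_i(x)$ is an affine function of $t$, whose slope has the sign $\chi(i,a,j)$. For $t$ very negative, $\Psi_{ij}$ therefore vanishes by (\ref{rec}), and $\Phi_{ij}$ vanishes too.

When $t$ increases and $x$ passes through $x_{iaj}$, the trees rooted at this node begin to be counted. Thus $\Phi_{ij}$ increases by
$$\chi(i,a,j)\,\Phi_{ia}(x_{iaj})\,\Phi_{aj}(x_{iaj}).$$
In $\Psi_{ij}$ only the chains containing $a$ are affected, and their factor at $a$ increases by $\chi(i,a,j)$. Cut these chains at $a$. Since $h_a=h_i$ at $x_{iaj}$, we see that $\Psi_{ij}$ increases by $\chi(i,a,j)\Psi_{ia}(x_{iaj})\Psi_{aj}(x_{iaj})$. This completes the induction.

Take now $i=0$, $j=n-1$ and $t$ very large. Then $\Psi_{ij}$ is the sum (\ref{amp}), while the condition on the root in $\Phi_{ij}$ is always satisfied.
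\end{proof}

\section{Some objects from statics}
\subsection{Loads and winding numbers}
Let $n\ge2$ and let $z=(z_1,\ldots,z_n)$ be distinct points of the plane, each of which is a vertex of their convex hull. The order of the labels is unrelated to the order of the points around the hull. Labels are read modulo $n$. A {\sl load} on $z$ is a family of vectors $F=(F_1,\ldots,F_n)$ in equilibrium:
$$\sum_jF_j=0,\qquad\sum_j[z_j,F_j]=0.$$
The pairs $(z,F)$ form a semialgebraic manifold $E_n$ of dimension $4n-3$. We apply the notation of section \ref{trees} to such a pair, with $F_j$ in place of $\lambda_j$ and with $m_j=[z_j,F_j]$. In particular the functions (\ref{h}) satisfy $h_n=h_0$ and
\begin{equation}\label{dh}
h_j(x)-h_{j-1}(x)=[x-z_j,F_j].
\end{equation}

Walk counterclockwise along the boundary of the hull from $z_1$ to $z_2$, then to $z_3$, and so on back to $z_1$. The number of complete turns is the {\sl winding number} $k(z)\in\{1,\ldots,n-1\}$. Reversing the order of the labels changes it into $n-k(z)$.

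For $1<w<n$ let $z'=(z_1,\ldots,z_w)$, $z''=(z_w,\ldots,z_n)$ and $\varepsilon_w=\sg[z_w-z_1,z_n-z_1]$. The walks of $z'$ and $z''$ together make up the walk of $z$, except that the step from $z_n$ to $z_1$ now goes by way of $z_w$. This costs one more turn if $\varepsilon_w=1$ and none otherwise. Hence
\begin{equation}\label{signs}
\varepsilon_w\,(-1)^{k(z')-1}(-1)^{k(z'')-1}=(-1)^{k(z)-1}.
\end{equation}

\subsection{Trusses}
Let $T$ be a triangulation of the abstract polygon with vertices $1,\ldots,n$, that is, a vertex of the associahedron. Its {\sl bars} are its $n$ sides and its $n-3$ diagonals. For $n=2$ there is one triangulation, with one bar. We draw the bar $ac$ as the segment from $z_a$ to $z_c$. Bars may cross, and do not interact where they do. The {\sl tensions} produced by a load $F$ are the numbers $s_{ac}=s_{ca}$ such that
\begin{equation}\label{eq}
F_a=\sum_{c\,:\,ac\text{ is a bar}}s_{ac}\,(z_a-z_c)\qquad\text{for every }a.
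\end{equation}

They can be read from a lifting of the truss, by a classical construction of Maxwell \cite{Ma}. Put $y_j=h_j(z_j)=h_{j-1}(z_j)$. For a bar $ac$, taken in this order, define an affine function $\varphi_{ac}$ as follows. If $c=a+1$, it is $h_a$. Otherwise $T$ has a unique triangle $abc$ with $a,b,c$ in cyclic order, and $\varphi_{ac}$ takes the values $y_a,y_b,y_c$ at $z_a,z_b,z_c$.

\begin{lemma}\label{maxwell}
The system (\ref{eq}) has a unique solution, which is given by
\begin{equation}\label{lift}
\varphi_{ac}(x)-\varphi_{ca}(x)=s_{ac}\,[x-z_a,z_a-z_c].
\end{equation}
\end{lemma}

\begin{proof}
The left side of (\ref{lift}) vanishes at $z_a$ and $z_c$, so this formula defines numbers $s_{ac}=s_{ca}$. Let $a+1=c_0,c_1,\ldots,c_r=a-1$ be the neighbours of $a$ in $T$, in cyclic order. Since $\varphi_{c_ia}=\varphi_{ac_{i+1}}$, the sum of the left sides over these neighbours is $h_a-h_{a-1}$. By (\ref{dh}) this gives (\ref{eq}). For uniqueness suppose $F=0$. If $n\geq 3$, some vertex has exactly two bars. They are not parallel, so their tensions vanish. Remove this vertex and continue.
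\end{proof}

\begin{definition}
A triangulation is {\sl taut} if all its $2n-3$ tensions are positive. The number of taut triangulations is denoted by $N(z,F)$.
\end{definition}

\subsection{Webs}
Call a node {\sl degenerate} if $[F_{S_1},F_{S_2}]=0$. Given a tree without degenerate nodes, place its nodes as in section \ref{trees} and place the leaf $j$ at $z_j$. Since $z_j\in L_{\{j\}}$, formula (\ref{length}) now gives a length to every edge. The tree is a {\sl web} if all its $2n-3$ lengths are positive. A web is thus a network of strings, knotted three at a time, which holds the load; see \cite{Mi} for general networks of this kind. When no node is degenerate and no length is zero, we put
$$W(z,F)=\sum_{\tau\text{ web}}\sg(\tau).$$
For $n=2$ the only tree is an edge, with sign $1$, and we assume $F\neq0$.

The nodes of a web lie in the convex hull of the $z_j$. Indeed the edges leave a node in three directions $F_{S_1},F_{S_2},F_{S_3}$ with sum zero. A generic linear form increases along one of them, and therefore attains its maximum on the web at a leaf.

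\section{The formula}
Let $\lambda=(\lambda_1,\ldots,\lambda_n)$ be as in section \ref{model}, and put $z_j=\lambda_j/|\lambda_j|$. When these points are distinct, $\lambda$ is a load on $z$, because $[z_j,\lambda_j]=0$. Call $\lambda$ {\sl generic} if moreover no bar of any triangulation has tension zero.

Generic families form a dense open set. To see the density, fix $z$ with no two points equal or antipodal. The tension of a bar is a linear form on the space of loads of the form $F_j=r_jz_j$, and this form is not zero. Indeed, take a triangle containing the bar, and a nonzero load of this form supported on its three vertices. The three forces are nonzero and none is parallel to a side of the triangle at its vertex, so the three tensions are nonzero.

\begin{theorem}\label{main}
For every generic $\lambda$ one has
\begin{equation}\label{formula}
A(\lambda_1,\ldots,\lambda_n)=(-1)^{k(z)-1}\,N(z,\lambda).
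\end{equation}
\end{theorem}

Cyclic invariance, and the factor $(-1)^n$ under reversal, can be read directly from (\ref{formula}). As an example take
$$\lambda_1=(-7,0),\quad\lambda_2=(4,3),\quad\lambda_3=(0,-7),\quad\lambda_4=(3,4),$$
for which $k=2$. Here are the two triangulations, with their diagonals dashed.
$$
\begin{tikzpicture}[scale=1.3]
\foreach \s in {0,4.2}{
\begin{scope}[xshift=\s cm]
\draw[gray] (0,0) circle (1);
\draw[thick] (-1,0)--(.8,.6)--(0,-1)--(.6,.8)--cycle;
\fill (-1,0) circle (.035);\fill (.8,.6) circle (.035);
\fill (0,-1) circle (.035);\fill (.6,.8) circle (.035);
\draw[->] (-1,0)--(-1.56,0) node[left]{$\lambda_1$};
\draw[->] (.8,.6)--(1.12,.84) node[right]{$\lambda_2$};
\draw[->] (0,-1)--(0,-1.56) node[right]{$\lambda_3$};
\draw[->] (.6,.8)--(.84,1.12) node[above]{$\lambda_4$};
\end{scope}}
\draw[thick,red,densely dashed] (-1,0)--(0,-1);
\draw[thick,red,densely dashed] (5,.6)--(4.8,.8);
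\end{tikzpicture}
$$
The first one is taut, with $s_{12}=s_{34}=5/3$, $s_{23}=s_{41}=5/4$ and $s_{13}=2$. In the second one, equilibrium at $z_1$ requires $3s_{12}+4s_{41}=0$, so it is not taut. Thus $A=-1$, in agreement with the expression given in the introduction.

The theorem will follow from an identity for arbitrary loads.

\begin{proposition}\label{webtruss}
Outside a semialgebraic subset $B_n\subset E_n$ of codimension at least one, $W$ is defined, no tension vanishes, and
$$W(z,F)=(-1)^{k(z)-1}N(z,F).$$
\end{proposition}

The proof shifts two adjacent forces, in the manner of \cite{BCFW}, and compares the jumps of the two sides. That the amplitude jumps by a product of two smaller amplitudes is shown in \cite{G}. The point here is that, for this shift, all the jumps have the same sign. The device of checking a sum over faces of the associahedron against a relation which splits a cycle in two, by cutting each term, is also used by Biane \cite{Bi}.

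\begin{proof}
For $n=2$ both sides are $1$ if the bar is in tension and $0$ if it is compressed. Let $n\geq3$ and argue by induction. Define loads $F(t)$ by
$$F_1(t)=F_1+t(z_1-z_n),\qquad F_n(t)=F_n+t(z_n-z_1),$$
the other forces being unchanged. For $1<w<n$ let
$$q_w=\sum_{j<w}[z_j-z_w,F_j].$$
Along $F(t)$ this is an affine function of $t$ whose slope has the sign $\varepsilon_w$. It vanishes at a single time $t_w$. A load with $q_w=0$ is, in a unique way, the sum of a load $F'$ on $z'=(z_1,\ldots,z_w)$ and a load $F''$ on $z''=(z_w,\ldots,z_n)$, with $F'_w=-(F_1+\cdots+F_{w-1})$. Conversely any such sum has $q_w=0$.

We shall show that $N$ and $W$ vanish for $t$ very negative, that they change only at the times $t_w$, and that they increase there by
\begin{equation}\label{jumps}
N(z',F')\,N(z'',F'')\qquad\text{and}\qquad\varepsilon_w\,W(z',F')\,W(z'',F'')
\end{equation}
respectively. By (\ref{signs}) and the induction hypothesis, this proves the proposition.

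\smallskip
{\sl The exceptional set.} Each of the following conditions defines a semialgebraic subset of $E_n$ of codimension at least two.
\begin{enumerate}
\item[(a)] For some node, the vectors $(F_{S_1},m_{S_1})$ and $(F_{S_2},m_{S_2})$ of $\R^3$ are linearly dependent.
\item[(b)] Some tree without degenerate nodes has two edges of length zero.
\item[(c)] For some $w$ one has $q_w=0$, and $(z',F')\in B_w$ or $(z'',F'')\in B_{n-w+1}$.
\end{enumerate}
For (a), note that $F_j=0$ has codimension two, and that where no $F_j$ vanishes, the map sending $(z,F)$ to this pair of vectors is a submersion. For (b), the forces, the $2n-3$ lengths and the position of one node are local coordinates on $E_n$. For (c), the hypersurface $q_w=0$ is parametrized by $z,F',F''$.

Excluding a set of codimension one, we may therefore assume that the line $t\mapsto(z,F(t))$ avoids (a), (b) and (c). We may also assume that at $t=0$ no node is degenerate and no length or tension vanishes. These quantities are rational in $t$, so the same holds for all but finitely many $t$.

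\smallskip
{\sl The jumps of $N$.} In every triangulation, the shift adds $t$ to the tension of the side joining $n$ and $1$, and leaves the other tensions unchanged. In particular $N=0$ for $t$ very negative. Let $w$ be the third vertex of the triangle containing this side. Removing the side leaves a triangulation $T'$ of $1,\ldots,w$ and a triangulation $T''$ of $w,\ldots,n$, hinged at $z_w$. At time $t_w$ they carry the loads $F'$ and $F''$. By uniqueness in Lemma \ref{maxwell}, the removed side has tension zero at this time, and the other tensions are those of $T'$ and $T''$. Thus the triangulation is taut exactly when $t>t_w$ and $T',T''$ are taut. This gives the first jump in (\ref{jumps}).

\smallskip
{\sl The jumps of $W$.} Let $\nu$ be a linear form whose maximum on the hull is attained only at $z_1$. In a web, $F_1$ is a positive multiple of $z_1-x$ with $x$ in the hull, so $\nu(F_1)\geq0$. Hence $W=0$ for $t$ very negative. There are three ways in which the contribution of a tree $\tau$ could change at a time $t_0$.

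Suppose first that a node of $\tau$ is degenerate at $t_0$. Since (a) is avoided, the equations for its position have no solution at $t_0$, so the node goes to infinity as $t\to t_0$. As webs lie in the hull, $\tau$ is not a web for $t$ near $t_0$. In the remaining cases no node of $\tau$ is degenerate and, by (b), exactly one of its lengths vanishes.

Suppose next that this is the length of an internal edge, and let $S_1,\ldots,S_4$ be the intervals of the four branches attached to it. Let $\tilde\tau$ be the other tree with the same four branches. At $t_0$ the four lines $L_{S_i}$ are concurrent, so the equations of the two new nodes have a solution. By (a) these nodes are not degenerate. The other edges have the same nonzero lengths in $\tau$ and $\tilde\tau$ at $t_0$. Near $t_0$, the joint contribution of $\tau$ and $\tilde\tau$ is thus a constant times the sum of Proposition \ref{treesum} for the four vectors $F_{S_i}$ and the numbers $m_{S_i}$. This sum is $A(F_{S_1},\ldots,F_{S_4})$, which is constant near $t_0$. There is no jump.

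Suppose finally that the edge leading to a leaf $w$ has length $\ell=0$ at $t_0$. Let $S_1,\{w\},S_2$ be the intervals of the adjacent node, in cyclic order. The node is $z_w-\ell F_w$ and lies on $L_{S_1}$, so that
\begin{equation}\label{leaf}
\ell\,[F_{S_1},F_w]=\sum_{j\in S_1}[z_j-z_w,F_j].
\end{equation}
The right side is independent of $t$ if $w\in\{1,n\}$, or if $1$ and $n$ belong to the same $S_i$. But it vanishes at $t_0$ and not at $0$. Therefore $1<w<n$ and $S_1=\{1,\ldots,w-1\}$, the right side is $q_w$, and $t_0=t_w$.

Consider now all the trees containing this node. At time $t_w$ the node lies at $z_w$, and by (a) it is not degenerate. Cutting there identifies these trees with the pairs formed by a tree for $(z',F')$ and a tree for $(z'',F'')$. The signs of the other nodes and the lengths of the other edges are preserved, and they are nonzero by (c). By (\ref{leaf}) the remaining factor is
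$$\sg[F_{S_1},F_w]\,\one[\ell>0]=\tfrac12\big(\sg[F_{S_1},F_w]+\sg q_w\big),$$
which increases by $\varepsilon_w$ at $t_w$. This gives the second jump in (\ref{jumps}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $(\tilde z,F)\in E_n\setminus B_n$ close to $(z,\lambda)$. Then $A(F)=A(\lambda)$, $k(\tilde z)=k(z)$ and, since $\lambda$ is generic, $N(\tilde z,F)=N(z,\lambda)$. The numbers $m_j=[\tilde z_j,F_j]$ are close to zero, so all nodes of all trees are close to the origin. The edge leading to the leaf $j$ therefore has a length close to $1/|\lambda_j|$, which is positive. By Proposition \ref{treesum} one has $W(\tilde z,F)=A(F)$, and Proposition \ref{webtruss} concludes the proof.
\end{proof}

\section{The largest amplitudes}
A {\sl path} of type $(n,k)$ is a sequence of integers $0=\pi_0,\pi_1,\ldots,\pi_n=k$ with increments $0$ or $1$. Let $L(n,k)$ be the number of those for which $\pi_j>kj/n$ whenever $0<j<n$. The map $\pi_j\mapsto j-k+\pi_{n-j}$ shows that $L(n,k)=L(n,n-k)$.

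\begin{theorem}\label{max}
Let $n\geq3$ and $1\le k\le n-1$. The maximum of $|A(\lambda_1,\ldots,\lambda_n)|$ over the generic $\lambda$ with winding number $k$ is $L(n,k)$.
\end{theorem}

A path is counted by $L(n,k)$ exactly when the periodic sequence $\pi_j-kj/n$ has its only minimum at $j=0$. At most one of the $n$ rotations of a sequence of increments has this property, and exactly one if $k$ and $n$ are coprime. Hence
$$|A(\lambda_1,\ldots,\lambda_n)|\le\frac1n\binom nk ,$$
and this rational Catalan number is attained in the coprime case. For $n=2r+1$ the largest amplitude is the Catalan number $\frac1{r+1}\binom{2r}r$. Since there is always a $k$ coprime to $n$ with $|k-n/2|\le2$, the largest amplitude is asymptotic to $\sqrt{2/\pi}\;2^nn^{-3/2}$.

\subsection{Forgetting the sides}
From now on the $z_j$ lie on the unit circle. Given a load for which no diagonal has tension zero, let $D$ be the number of triangulations whose diagonals all have positive tension. Clearly $N\le D$, and $D=1$ if $n\le3$.

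After a rotation we may assume that no $z_j$ is $(1,0)$. Parametrize the rest of the circle counterclockwise by $u\mapsto(u^2-1,-2u)/(u^2+1)$, and let $u_j$ be the parameter of $z_j$. The {\sl quadrilateral} of a diagonal $ac$ of $T$ is $(a,b,c,d)$, where $abc$ and $acd$ are triangles of $T$ and $a,b,c,d$ are in cyclic order.

\begin{lemma}\label{order}
The number $D=D(z)$ does not depend on the load. It is the number of triangulations in which every quadrilateral satisfies $(u_a-u_c)(u_b-u_d)>0$. In particular it depends only on the cyclic order of the $z_j$ on the circle.
\end{lemma}

\begin{proof}
On the circle, an affine function multiplied by $1+u^2$ is a polynomial in $u$ of degree at most two. Put $Y_j=(1+u_j^2)y_j$, and let $Y[a,b,c,d]$ be the divided difference of $Y$ at $u_a,u_b,u_c,u_d$. Multiply (\ref{lift}) by $1+u^2$. By Newton's interpolation formula the left side becomes
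$$(u-u_a)(u-u_c)(u_b-u_d)\,Y[a,b,c,d],$$
while the bracket on the right becomes a positive multiple of $(u-u_a)(u-u_c)(u_c-u_a)$. Thus the diagonal $ac$ has positive tension if and only if
\begin{equation}\label{cond}
(u_c-u_a)(u_b-u_d)\,Y[a,b,c,d]>0.
\end{equation}
Now count the triangulations satisfying (\ref{cond}) for all diagonals, with an arbitrary $Y\in\R^n$. Let $Y$ cross just one of the hyperplanes $Y[a,b,c,d]=0$. The triangulations affected come in pairs, differing by the exchange of $ac$ and $bd$. The left side of (\ref{cond}) has opposite signs for these two diagonals, so the count does not change. We may therefore take $Y_j=-u_j^3$, for which all the divided differences are $-1$. The last assertion follows because $D$ is invariant under rotations.
\end{proof}

For example the pentagram has the order $u=(0,2,4,1,3)$. Of the five triangulations, only those whose diagonals meet at $3$ or at $4$ satisfy the condition, so $D=2$.

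\subsection{Exchanging two points}
Write $z_j=e^{2\pi\sqrt{-1}\,\theta_j}$, where the increments $\alpha_j=\theta_{j+1}-\theta_j$ belong to $(0,1)$, so that $\theta_{j+n}=\theta_j+k$. The function $D(\theta)$ is locally constant outside the {\sl walls} $\theta_i-\theta_j\in\Z$, $i\not\equiv j \pmod n$. A wall never involves two consecutive labels.

\begin{lemma}\label{exchange}
{\rm(i)} If $n\geq3$ and $z_i,z_{i+1}$ are neighbours on the circle, deleting one of them does not change $D$.

{\rm(ii)} Let $\theta$ cross a single wall, with $z_i$ passing $z_j$ counterclockwise. Then $D$ increases by
\begin{equation}\label{exch}
\big(\one[\alpha_i>\alpha_j]-\one[\alpha_{i-1}>\alpha_{j-1}]\big)\,D(z_i,\ldots,z_{j-1})\,D(z_j,\ldots,z_{i-1}),
\end{equation}
this expression being evaluated on the wall.
\end{lemma}

\begin{proof}
We begin with (ii). Rotate the circle so that $u_i$ and $u_j$ are the two largest parameters, and let $\eta=u_i-u_j$ be small. Use (\ref{cond}) with a fixed generic $Y$ such that $Y_i>Y_j$. The divided differences which do not involve both $i$ and $j$ keep their sign when $\eta$ passes through $0$. The others are
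$$Y[i,j,v,v']=\frac{Y_i-Y_j}{\eta\,(u_j-u_v)(u_j-u_{v'})}+O(1),$$
and have the sign of $\eta$.

If $ij$ is not a bar of $T$, a quadrilateral containing $i$ and $j$ has $\{b,d\}=\{i,j\}$. Two factors of (\ref{cond}) then change sign together, so $T$ contributes equally on both sides of the wall.

If $ij$ is a bar of $T$, let $(i,b,j,d)$ be its quadrilateral. The condition for $ij$ is $u_b<u_d$. Those of the bars $ib$, $bj$, $jd$, $di$ which are diagonals have quadrilaterals of the form
$$(i,v,b,j),\qquad(b,v,j,i),\qquad(j,v,d,i),\qquad(d,v,i,j),$$
and the left side of (\ref{cond}) has the sign of $\eta,-\eta,\eta,-\eta$ respectively. For $\eta>0$ the bars $bj$ and $di$ must therefore be sides, that is, $b=j-1$ and $d=i-1$. The remaining conditions are those for triangulations of $i,\ldots,j-1$ and of $j,\ldots,i-1$. The contribution is
$$\one[u_{j-1}<u_{i-1}]\,D(z_i,\ldots,z_{j-1})\,D(z_j,\ldots,z_{i-1}).$$
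For $\eta<0$ we find in the same way $b=i+1$, $d=j+1$, and the contribution
$$\one[u_{i+1}<u_{j+1}]\,D(z_{i+1},\ldots,z_j)\,D(z_{j+1},\ldots,z_i).$$
The two products of values of $D$ are equal, because $z_i$ and $z_j$ are neighbours on the circle. On the wall, $u_{j-1}<u_{i-1}$ means $\alpha_{i-1}<\alpha_{j-1}$, and $u_{i+1}<u_{j+1}$ means $\alpha_i<\alpha_j$. Subtracting gives (\ref{exch}).

For (i), apply the same computation with $j=i+1$. The side $ij$ belongs to a single triangle $ijd$. One must have $d=i-1$ if $\eta>0$ and $d=j+1$ if $\eta<0$, and the remaining conditions are those of the polygon with $i$, respectively $j$, deleted.
\end{proof}

These are the relations by which Galashin and Lam \cite{GL} compute the positroid Catalan number of a cycle, here the cycle $z_j\mapsto z_{j+1}$ on the points ordered around the circle. The next lemma is a version of their enumeration for concave profiles. I include a proof, so that the identification is not needed.

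\begin{lemma}\label{concave}
Suppose that $\theta_0=0$, that $\alpha_0>\alpha_1>\cdots>\alpha_{n-1}$, and that $\theta$ is on no wall. Then $D(\theta)$ is the number of paths of type $(n,k)$ such that $\pi_j>\theta_j$ for $0<j<n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=2$ being clear. The sequences with $\theta_0=0$ and decreasing increments form a convex set, in which we move crossing one wall at a time. At a wall with $0<i<j<n$ the two indicators in (\ref{exch}) are equal, so neither number changes. At the other walls some $\theta_j$, with $2\le j\le n-2$, passes through an integer $k'$. When it does so upwards, $D$ decreases by $D(z_0,\ldots,z_{j-1})D(z_j,\ldots,z_{n-1})$, since $\alpha_j<\alpha_0$ and $\alpha_{j-1}>\alpha_{n-1}$. By induction this product counts the paths with $\pi_j=k'$, which are exactly those which are lost.

It remains to check one sequence. Take $\alpha_j$ close to $1$ for $j<k$ and close to $0$ for $j\geq k$. The only path above $\theta$ is then $\pi_j=\min(j,k)$. The points $z_0,z_1,\ldots,z_n$ stay in a small arc, along which they move first in one direction and then in the other. In such a configuration the two points closest to an end of the arc have consecutive labels, and deleting the end point leaves a configuration of the same kind. Lemma \ref{exchange}(i) gives $D=1$.
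\end{proof}

\subsection{Proof of Theorem \ref{max}}
Let $\mu$ be a real number with $|\mu-n/2|<1/2$ and $2\mu\notin\Z$. For small $\delta>0$ put
\begin{equation}\label{star}
\theta^*_0=0,\qquad\theta_n^*=k,\qquad\theta^*_j=\frac{kj}n+\delta\big(n^2-(j-\mu)^2\big)\quad(0<j<n).
\end{equation}
This sequence has decreasing increments and is on no wall. By Lemma \ref{concave}, $D(\theta^*)=L(n,k)$.

\smallskip
{\sl The upper bound.} By Theorem \ref{main} we have $|A|=N\le D$, so it suffices to show that $D(\theta)\le L(n,k)$ for every $\theta$ outside the walls. We use the heat equation
$$\dot\theta_j=\theta_{j+1}-2\theta_j+\theta_{j-1}=\alpha_j-\alpha_{j-1}.$$
(It removes crossings, as in Sturm's oscillation theorem; flows of this kind are used in \cite{HN} to reduce lengths in affine Weyl groups.) The increments satisfy the same equation, and so remain in $(0,1)$. The intersection of two walls has codimension two. After a small change of the initial point, we may thus assume that the trajectory never meets two walls at once. Being analytic, it meets the walls at a discrete set of times. On the wall of $i$ and $j$,
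$$\dot\theta_i-\dot\theta_j=(\alpha_i-\alpha_j)-(\alpha_{i-1}-\alpha_{j-1}).$$
If the first factor of (\ref{exch}) is not zero, this derivative is nonzero and has the same sign. Therefore $D$ never decreases along the trajectory.

Expanding in Fourier series, we find that as $t\to\infty$
$$\theta_j(t)=\text{const}+\frac{kj}n+\rho\,e^{-\gamma t}\Big(\cos\frac{2\pi(j-\mu)}n+o(1)\Big),\qquad\gamma=2-2\cos\frac{2\pi}n,$$
where $\rho>0$ and $2\mu\notin\Z$ for a generic initial point. Shifting the labels cyclically, we may assume $|\mu-n/2|<1/2$. For large $t$ the points are ordered on the circle according to $kj/n$ modulo $1$, with ties broken by the cosine. This cosine is smallest at $j=0$, and for $0<j<n$ it is a decreasing function of $|j-\mu|$. The cyclic order is thus that of $\theta^*$. Hence $D(\theta)\le D(\theta^*)=L(n,k)$.

\smallskip
{\sl The bound is attained.} Suppose first that $k<n/2$. Take the points $z_j$ given by (\ref{star}), with $\delta$ so small that all $\alpha_j<1/2$, and put
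$$\lambda_j=\frac{z_j-z_{j+1}}{\sin2\pi\alpha_j}+\frac{z_j-z_{j-1}}{\sin2\pi\alpha_{j-1}}=(\tan\pi\alpha_j+\tan\pi\alpha_{j-1})\,z_j.$$
The second expression shows that $z_j=\lambda_j/|\lambda_j|$. The first shows that $\sum\lambda_j=0$ and that, in every triangulation, all the sides have positive tension. This remains true for a generic family close to $\lambda$. For such a family $N=D=L(n,k)$. The case $k>n/2$ follows by reversing the order.

Finally let $n=2k$. Both $L(2k,k)$ and $L(2k-1,k-1)$ are the Catalan number $\frac1k\binom{2k-2}{k-1}$. Start with the generic family just constructed for $(n-1,k-1)$. The counterclockwise arc from $z_{n-1}$ to $z_1$ is shorter than a half circle. Choose $z_n$ in the antipodal arc, which raises the winding number to $k$. The origin is inside the triangle $z_{n-1}z_nz_1$, so $z_n$ is a positive combination of $z_n-z_{n-1}$ and $z_n-z_1$. Put $\lambda_n=\eta z_n$ with $\eta>0$ small, and subtract this vector from $\lambda_1$. Add the triangle with vertices $n-1,n,1$ to a taut triangulation of the smaller polygon. The two new bars have positive tension, and the other tensions change by $O(\eta)$, so the result is taut. For a generic family close to this one we get $N\geq L(2k-1,k-1)=L(n,k)$. \qed

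\section{Gravitons}
The single-minus graviton amplitude $M(\lambda_1,\ldots,\lambda_n)$ is defined in \cite[(13), (B1), (B2)]{GLSSW2}. It comes from currents indexed by sets, which are equal to $1$ on singletons and satisfy
\begin{equation}\label{BGgrav}
G_S=\frac1{P_S^2+i\epsilon}\sum_{\{U,U'\}}[\lambda_U,\lambda_{U'}]^2\,G_UG_{U'},
\end{equation}
the sum being over the unordered partitions of $S$ into two nonempty sets. One extracts $M$ from $G_{\{1,\ldots,n-1\}}$ by the same operation which extracts $A$ from $J_{12\ldots n-1}$. This operation is linear over the polynomials in the $\lambda_j$.

Consider the graphs $T$ on $\{1,\ldots,n\}$ which are triangulations for some cyclic order of the labels. This order is determined by $T$ up to reversal. Let $k(T)$ be its winding number, and let $\area(T)$ be the signed area of the closed polygon whose sides are the $\lambda_j$ taken in this order. The product $(-1)^{k(T)-1}\area(T)^{n-2}$ is unchanged by reversal.

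\begin{corollary}
If all reorderings of $\lambda$ are generic, then
$$M(\lambda_1,\ldots,\lambda_n)=\frac2{(n-2)!}\sum_{T\text{ taut}}(-1)^{k(T)-1}\area(T)^{n-2},$$
where the sum is over the graphs $T$ as above which are taut for the load $\lambda$ at the points $\lambda_j/|\lambda_j|$.
\end{corollary}

\begin{proof}
We use the known passage from self-dual Yang--Mills theory to self-dual gravity through the Moyal bracket, see e.g. \cite{CGLMW}. For a word $w$ let $\area(w)=\frac12\sum_{a<b}[\lambda_{w_a},\lambda_{w_b}]$, so that
$$\area(w'w'')=\area(w')+\area(w'')+\tfrac12[\lambda_{w'},\lambda_{w''}].$$
Put $K_S=\sum_we^{\hbar\area(w)}J_w$, the sum being over the orderings of $S$. By (\ref{BG}),
$$K_S=\frac1{P_S^2+i\epsilon}\sum_{\{U,U'\}}2[\lambda_U,\lambda_{U'}]\sinh\Big(\frac\hbar2[\lambda_U,\lambda_{U'}]\Big)K_UK_{U'}.$$
Comparing with (\ref{BGgrav}), we get by induction $K_S=\hbar^{|S|-1}G_S+O(\hbar^{|S|})$. Take $S=\{1,\ldots,n-1\}$ and the coefficient of $\hbar^{n-2}$. Passing to the amplitudes gives
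$$M(\lambda_1,\ldots,\lambda_n)=\frac1{(n-2)!}\sum_w\area(w)^{n-2}A(\lambda_{w_1},\ldots,\lambda_{w_{n-1}},\lambda_n).$$
Now apply Theorem \ref{main} to each term. Every taut graph occurs twice, once for each of its two cyclic orders.
\end{proof}

In the example of section 5 there are two taut graphs. One has the order $1234$, with $k=2$ and area $0$. The other has the order $2413$, with $k=1$ and area $28$. Thus $M=784$, which agrees with the value $\frac12(21\cdot21+49\cdot7+28\cdot28)$ given by \cite[(37)]{GLSSW2}.

\begin{thebibliography}{99}

\bibitem{BG} F. A. Berends, W. T. Giele, {\sl Recursive calculations for processes with $n$ gluons.} Nucl. Phys. B 306 (1988), 759--808.

\bibitem{Bi} P. Biane, {\sl Combinatorics of the Quantum Symmetric Simple Exclusion Process, associahedra and free cumulants.} arXiv preprint, 2021.

\bibitem{BCFW} R. Britto, F. Cachazo, B. Feng, E. Witten, {\sl Direct proof of the tree-level scattering amplitude recursion relation in Yang--Mills theory.} Phys. Rev. Lett. 94 (2005), 181602.

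\bibitem{CGLMW} E. Chac\'on, H. Garc\'{\i}a-Compe\'an, A. Luna, R. Monteiro, C. D. White, {\sl New heavenly double copies.} JHEP 03 (2021), 247.

\bibitem{GL} P. Galashin, T. Lam, {\sl Positroid Catalan numbers.} arXiv:2104.05701.

\bibitem{GPS} M. Gross, R. Pandharipande, B. Siebert, {\sl The tropical vertex.} Duke Math. J. 153 (2010), 297--362.

\bibitem{G} A. Guevara, {\sl Gluons and knots.} arXiv:2610.10673.

\bibitem{GLMS} A. Guevara, A. Lupsasca, J. Maldacena, A. Strominger, {\sl Single-minus graviton amplitudes from matrix theory.} arXiv:2608.25239.

\bibitem{GLSSW1} A. Guevara, A. Lupsasca, D. Skinner, A. Strominger, K. Weil, {\sl Single-minus gluon tree amplitudes are nonzero.} arXiv:2602.12176.

\bibitem{GLSSW2} A. Guevara, A. Lupsasca, D. Skinner, A. Strominger, K. Weil, {\sl Single-minus graviton tree amplitudes are nonzero.} arXiv:2603.04330.

\bibitem{HN} X. He, S. Nie, {\sl Minimal length elements of extended affine Weyl groups.} Compos. Math. 150 (2014), 1903--1927.

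\bibitem{Ma} J. C. Maxwell, {\sl On reciprocal figures and diagrams of forces.} Philos. Mag. 27 (1864), 250--261.

\bibitem{Mi} G. W. Milton, {\sl The set of forces that ideal trusses, or wire webs, under tension can support.} arXiv:1705.00381.

\end{thebibliography}

\end{document}
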